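\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oM}{\overline{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}

\title{Accelerating fronts in a kinetic reaction-transport equation:\\ sharp location and limiting profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
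\maketitle

\begin{abstract}
We study the long time behaviour of a monostable kinetic reaction-transport equation with unbounded velocities. For every positive velocity distribution, we find the leading order of the time at which the front reaches a remote point. Under a weak condition on the tail of the distribution, we prove that the solution approaches an explicit logistic profile, uniformly in space. For a Gaussian distribution, the front was known to lie at $\Upsilon t^{3/2}+o(t^{3/2})$. We locate it up to $o(t^{1/2})$, which is negligible compared with its width, and we show that compactly supported data lag behind front-like data by a distance of order $t^{1/2}\log t$. For a Cauchy distribution and compactly supported data, the position of the front is equivalent to a multiple of $e^{rt/2}$.
\end{abstract}

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{eq:main}
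\begin{cases}
\partial_t g+v\partial_x g=(M(v)\rho-g)+r\rho\,(M(v)-g), & (t,x,v)\in\R_+\times\R\times\R,\\
g(0,x,v)=g^0(x,v), & (x,v)\in\R\times\R,
\end{cases}
\end{equation}
where $\rho(t,x)=\int_\R g(t,x,v)\,dv$ and $r>0$. It models a population whose members move in straight lines, draw a new velocity from the law $M$ at rate $1$, give birth at rate $r$, and compete locally. Throughout the paper, $M$ is a positive probability density on $\R$ and $g^0$ is a Borel function with $0\le g^0\le M$. No symmetry or regularity is required, and no moment unless specified. We write
\[
a=1+r,\qquad \oM(w)=\int_w^\infty M(v)\,dv,\qquad Q(w)=-\log\oM(w).
\]

Equation \eqref{eq:main} is a kinetic counterpart of the Fisher-KPP equation. When the velocities are bounded, models of this type have travelling waves \cite{Schwetlick,CHS,BCN,BC}. Bouin, Calvez and Nadin \cite{BCN} proved that the spreading is superlinear when $M$ is positive on $\R$. For the centred Gaussian of variance $\sigma^2$, their theorem on accelerating fronts gives the lower bound $\sigma(\frac r{r+2})^{3/2}t^{3/2}$ and the upper bound $\sigma\sqrt{2r}\,t^{3/2}$. For the Cauchy distribution they built a supersolution which spreads like $te^{rt/2}$, and left the true rate open. Later, Bouin, Calvez, Grenier and Nadin \cite{BCGN} found the exact Gaussian rate $\Upsilon t^{3/2}$, where
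\begin{equation}\label{eq:Upsilon}
\Upsilon=\frac{\sigma}{1+r}\Big(\frac{2r}3\Big)^{3/2}.
\end{equation}
To our knowledge this is the best result available on acceleration in \eqref{eq:main}. It comes from a nonlocal Hamilton-Jacobi limit, which describes $\log g$ up to $o(t)$, hence the front up to $o(t^{3/2})$.

Acceleration is better understood when individuals disperse by instantaneous jumps. We refer to \cite{CR} for fractional diffusion, and to \cite{Garnier,BGHP,Hu} for fat-tailed kernels; logistic comparison functions are used in \cite{BGHP}. For branching random walks with heavy-tailed steps, the maximum is produced by one big jump \cite{Durrett,Gantert}, and its limit law for stretched exponential steps was obtained in \cite{DGH,DG}. The relevance of the big jump principle to velocity-jump processes was noticed by Jara and Mallein, as reported in \cite{BCGN}. The theorems of \cite{DGH,DG} concern steps which take one unit of time and are independent of the branching. They do not apply to \eqref{eq:main}, where the decisive run can last a positive fraction of the total time.

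The aim of this paper is to improve the acceleration theorems of \cite{BCN,BCGN} in two directions. We treat general distributions $M$, and we describe the solution itself up to an error which tends to zero.

\subsection*{The spreading rate for an arbitrary distribution.}

Define
\begin{equation}\label{eq:Phi}
\Phi(x)=\inf_{w>0}\Big\{\frac{a\,x_+}{w}+Q(w)\Big\}.
\end{equation}
The first result says that the front reaches a remote point $x$ at a time equivalent to $\Phi(x)/r$.

\begin{thm}[Spreading rate]\label{thm:rate}
Let $M$ be any positive probability density, and let $\eps\in(0,1)$.
\begin{enumerate}
\item If $g^0(x,v)\le Ce^{-\Phi(x)}M(v)$ for some $C$, then
\[
\lim_{t\to+\infty}\ \sup\{\rho(t,x):\Phi(x)\ge(1+\eps)rt\}=0.
\]
\item If $g^0(x,v)\ge\gamma M(v)\one_{x<x_L}$ for some $\gamma>0$ and $x_L\in\R$, then
\[
\lim_{t\to+\infty}\ \inf\{\rho(t,x):\Phi(x)\le(1-\eps)rt\}=1.
\]
\end{enumerate}
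\end{thm}

For instance, if $Q(w)\sim w^p/p$ with $p>0$, the position of the front is equivalent to $\frac1a(\frac{prt}{p+1})^{1+1/p}$. In the Gaussian case we recover \eqref{eq:Upsilon}, and the two items cover the two classes of initial data of \cite{BCN}.

\subsection*{Convergence to an explicit profile.}

Our main result requires that the tail of $M$ has no abrupt collapse:
\begin{equation}\label{eq:H}\tag{H}
(\forall B>1)\qquad \lim_{w\to+\infty}\oM(w)\,Q(Bw)^2=0.
\end{equation}
This holds as soon as $Q(2w)\le Q(w)^k$ for some $k$ and all large $w$. Algebraic and lognormal tails, the tails $e^{-w^p}$ for every $p>0$, and even $\exp(-e^w)$, are therefore admissible.

\begin{defi}\label{def:data}
Let $u^0=g^0/M$, and assume that $u^0(x,v)=0$ for $x>x_R$. We attach an exponent $j$ and an amplitude $A$ to two classes of data.
\begin{itemize}
\item The datum is \emph{front-like} if $u^0(x,v)\to\gamma\in(0,1]$ as $x\to-\infty$, uniformly in $v$. We then set
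\[
j=0,\qquad A=\frac ar\,\frac{\gamma\log(1/\gamma)}{1-\gamma}\qquad\Big(A=\frac ar\ \text{ if }\gamma=1\Big).
\]
\item The datum is \emph{localized} if $u^0$ vanishes for $x$ outside a bounded interval, $\iint g^0>0$, and $m_0=\lim_{v\to+\infty}\int u^0(x,v)\,dx$ exists. In this case we also assume that $\int|v|^\alpha M(v)\,dv<\infty$ for some $\alpha\in(0,1]$, and we set
\[
j=1,\qquad A=a\,m_0+a^2\int_0^\infty\!\!\int_\R e^{-rt}\rho(t,x)\,dx\,dt.
\]
\end{itemize}
\end{defi}

The last integral is positive, and it is finite by Lemma \ref{lem:inflow} below. For $w,t,x>0$, let
\begin{equation}\label{eq:Z}
\Lambda(w)=a\int_{-\infty}^{w/2}\frac{M(v)}{w-v}\,dv,\qquad
Z(t,x)=A\int_{x/t}^\infty e^{-t+\Lambda(w)(wt-x)}\,\frac{M(w)}{w^j}\,dw.
\end{equation}

\begin{thm}[Limiting profile]\label{thm:main}
Assume \eqref{eq:H}, and let $g^0$ be front-like or localized. Then
\[
\lim_{t\to+\infty}\ \sup_{x>0}\int_\R\Big|g(t,x,v)-\frac{Z(t,x)}{1+Z(t,x)}\,M(v)\Big|\,dv=0.
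\]
\end{thm}

For front-like data, $\rho\to1$ uniformly on $x\le0$ by Theorem \ref{thm:rate}. For localized data, the left front is obtained from the reflection $(x,v)\mapsto(-x,-v)$, under the reflected assumptions.

\begin{rmq}
In the localized case, the single number $A$ depends on the nonlinear evolution, like the constant shift of a Fisher-KPP front, and we have no closed formula for it. We do not know whether \eqref{eq:H} can be removed from Theorem \ref{thm:main}.
\end{rmq}

\subsection*{The front for a Gaussian distribution.}

\begin{cor}\label{cor:gauss}
Let $M$ be the centred Gaussian density of variance $\sigma^2$, and let $g^0$ be front-like or localized. Set $\nu(t)=\sigma\sqrt{2rt/3}$ and
\begin{equation}\label{eq:xf}
x_f(t)=\frac{\nu(t)}{1+r}\Big(\frac{2rt}3-j\log\nu(t)+\log\frac A{\sqrt3}+\frac{3+r}{2r}\Big).
\end{equation}
Then
\[
\lim_{t\to+\infty}\ \sup_{x>0}\bigg|\rho(t,x)-\Big[1+\exp\Big(\frac{(1+r)(x-x_f(t))}{\nu(t)}\Big)\Big]^{-1}\bigg|=0.
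\]
\end{cor}

The first term of \eqref{eq:xf} is $\Upsilon t^{3/2}$. The front has width of order $\sqrt t$, which confirms the flattening suggested by the simulations of \cite{BCN}, and each level set is located up to $o(\sqrt t)$. The constant $\frac{3+r}{2r}$ is due to the ordinary runs which follow the long one. It has a counterpart in \cite{DGH} at the critical stretching exponent $2/3$, which is the exponent of the length of a Gaussian run.

\subsection*{The front for algebraic tails.}

\begin{cor}\label{cor:power}
Assume that $M(v)\sim M_\infty|v|^{-1-p}$ as $|v|\to\infty$, with $p,M_\infty>0$, and let $g^0$ be front-like or localized. Set $x_f(t)=\frac1a\big(AM_\infty\Gamma(p+j)\,e^{rt}\big)^{1/(p+j)}$. Then
\[
\lim_{t\to+\infty}\ \sup_{x>0}\bigg|\rho(t,x)-\frac1{1+(x/x_f(t))^{p+j}}\bigg|=0.
\]
\end{cor}

For $M(v)=\frac\sigma{\pi(\sigma^2+v^2)}$ and localized data, this gives $x_f(t)=\frac1a\sqrt{A\sigma/\pi}\;e^{rt/2}$. The factor $t$ carried by the supersolution of \cite{BCN} is thus absent from the actual rate.

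\medskip

Section \ref{sec:prelim} contains two general lemmas, and Theorem \ref{thm:rate} is proved in Section \ref{sec:rate}. Section \ref{sec:edge} gives matching bounds at the edge of the front. Theorem \ref{thm:main} and its corollaries are deduced in Section \ref{sec:profile}.

\section{Preliminary results}\label{sec:prelim}

We work with $u=g/M$, which solves
\begin{equation}\label{eq:u}
\partial_tu+v\partial_xu+(1+r\rho)u=a\rho,\qquad\rho=\int_\R uM\,dv.
\end{equation}
Solutions are understood along characteristics: with $\rho_\tau=\rho(t-\tau,x-v\tau)$ and $0\le h\le t$,
\begin{equation}\label{eq:duhamel}
u(t,x,v)=u(t-h,x-vh,v)\,e^{-\int_0^h(1+r\rho_s)ds}+a\int_0^h\rho_\tau\,e^{-\int_0^\tau(1+r\rho_s)ds}\,d\tau.
\end{equation}
For a given Borel function $\rho$ with values in $[0,1]$, this formula with $h=t$ defines $u$ with values in $[0,1]$, because $a\rho\le1+r\rho$. The map $\rho\mapsto\int uM\,dv$ is a contraction in the supremum norm for short times. Hence there is a unique global solution $0\le u\le1$, defined at every point. The solution with constant datum $\gamma$ is
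\[
\Theta_t(\gamma)=\frac{\gamma e^{rt}}{1-\gamma+\gamma e^{rt}}.
\]

Dropping the competition term in \eqref{eq:duhamel} leads to the positive operators
\[
\cL_vf(t,x)=a\int_0^te^{-\tau}f(t-\tau,x-v\tau)\,d\tau,\qquad\cL=\int_\R\cL_v\,M(v)\,dv.
\]
Since $\cL^m1\le(at)^m/m!$, an inequality $\rho\le f+\cL\rho$ with $f\ge0$ implies $\rho\le\sum_{m\ge0}\cL^mf$.

Under $\PP_v$, let $V_t$ start from $v$ and be redrawn from $M$ at rate $a$. Put $Y_t=\int_0^tV_s\,ds$, $\PP=\int\PP_v\,M(v)\,dv$, and $P_tf(x,v)=\EE_vf(x-Y_t,V_t)$. Then $e^{rt}P_tf$ solves the linearization of \eqref{eq:u} at $0$. The mean number of velocities used up to time $t$ is $1+at$, so that
\begin{equation}\label{eq:union}
\PP(Y_t>wt)\le(1+at)\oM(w),\qquad\PP(|Y_t|>wt)\le(1+at)\int_{|v|>w}M(v)\,dv.
\end{equation}

\begin{lem}[Comparison]\label{lem:comp}
Any two solutions satisfy $(u_1-u_2)_+(t)\le e^{rt}P_t(u_1^0-u_2^0)_+$. Moreover, if $u^0\le\eta$ for a constant $\eta$, then $u(t)\ge\exp(rt-\eta e^{rt})P_tu^0$.
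\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:comp}]
As in \cite{CHS,BCN}, the difference $d=u_1-u_2$ solves
\[
\partial_td+v\partial_xd+(1+r\rho_1)d=(a-ru_2)\int_\R d\,M\,dv.
\]
Since $0\le a-ru_2\le a$, the function $d_+$ is a subsolution of the linearized equation in integral form, and iteration gives the first claim. If $u^0\le\eta$, it yields $\rho(t)\le\eta e^{rt}$. Then $u\exp(\eta e^{rt})$ is a supersolution of the linearized equation, which gives the second claim.
\end{proof}

\begin{lem}[Local growth]\label{lem:growth}
For each $\delta\in(0,r)$ there is $R\ge1$ with the following property. For all $R',\eps'>0$ there is $C$ such that, if $\eta\in(0,1]$ and a solution satisfies $u(t_0,x,v)\ge\eta$ for $|x-x_0|\le R$ and $|v|\le1$, then
\[
\rho(t,x)\ge1-\eps'\quad\text{for}\quad|x-x_0|\le R',\quad t\ge t_0+\frac{|\log\eta|}{r-\delta}+C.
\]
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:growth}]
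We take $t_0=x_0=0$ and iterate a time-$L$ map, in the manner of \cite{Weinberger}.

\medskip\noindent{\bf \# Step 1.} Let $B\ge1$, $\theta\in(0,1)$, $|v|\le1$, and let $L$ be large. Consider the following event. There is exactly one jump in $[0,1]$, to a velocity above $2B/\theta$, and none in $(1,1+\theta L]$. All jumps in $(1+\theta L,L-1]$ land in $[-B,B]$. There is exactly one jump in $(L-1,L]$, and it lands in $[-1,1]$. On this event $Y_L\ge BL>1$, and its probability is at least $C_{B,\theta}^{-1}\exp(-a\theta L-aL\int_{|v'|>B}M)$. The same construction works to the left. Taking $\theta$ small and $B$ large, we can fix $L$, and then $R\geq1$, such that
\[
(\forall|v|\le1)\qquad\PP_v\big(1<\pm Y_L\le R,\ |V_L|\le1\big)\ge3e^{-\delta L}
\]
for both signs. With $D_n=[-R-n,R+n]\times[-1,1]$, this gives $P_L\one_{D_0}\ge3e^{-\delta L}\one_{D_1}$.

\medskip\noindent{\bf \# Step 2.} Let $\eta_0=e^{-rL}$. By Lemma \ref{lem:comp}, the solution with datum $\eta'\one_{D_0}$, $\eta'\le\eta_0$, is at least $e^{(r-\delta)L}\eta'\one_{D_1}$ at time $L$. By translation, comparison and induction,
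\[
u(nL)\ge\min\big(\eta_0,\eta e^{(r-\delta)nL}\big)\one_{D_n}.
\]
The density of the solution with datum $\eta_0\one_{|v|\le1}$ solves $\rho'=r\rho(1-\rho)$, so it exceeds $1-\eps'/2$ after some time $L_1$. By Lemma \ref{lem:comp} and \eqref{eq:union}, for $n_0$ large the density issued from $\eta_0\one_{D_{n_0}}$ exceeds $1-\eps'$ on $[L_1,L_1+L]\times[-R',R']$. We compare $u(nL+\cdot)$ with this solution for each $n\ge n_0$ such that $(r-\delta)nL\ge|\log\eta|$.
\end{proof}

\section{Proof of the spreading rate}\label{sec:rate}

On $\R_+$, the function $\Phi$ is nonnegative, nondecreasing and concave, with $\Phi(x)\to\infty$ and $\Phi(x)=o(x)$ at infinity. The upper bound uses a slightly fattened tail as a weight, as is done for convolution equations in \cite{Garnier}. The lower bound follows the mechanism of the subsolution in \cite{BCN}: a free flight, then growth on the spot.

\begin{proof}[\bf Proof of Theorem \ref{thm:rate}]
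1. Choose $\theta\in(0,1)$ and $\delta>0$ with $\theta(1+\eps)r>r+\delta$. For $x_0>0$, set $\psi(x)=e^{-\theta\Phi(\max(x,x_0))}$ and $\omega(y)=\Phi(x_0+y_+)-\Phi(x_0)$. Concavity and \eqref{eq:Phi} give
\[
\psi(x-y)\le\psi(x)e^{\theta\omega(y)},\qquad\omega(v\tau)\le a\tau+Q(v)\quad(v\in\R,\ \tau\ge0).
\]
Moreover $\omega\to0$ pointwise as $x_0\to\infty$, and $\int e^{\theta Q}M\,dv=(1-\theta)^{-1}$. By dominated convergence,
\[
q:=a\int_\R\int_0^\infty e^{-(a+\delta)\tau+\theta\omega(v\tau)}M(v)\,d\tau\,dv\ \longrightarrow\ \frac a{a+\delta}.
\]
Fix $x_0$ such that $q<1$. Then $\Psi=e^{(r+\delta)t}\psi(x)$ satisfies $\cL\Psi\le q\Psi$. Since $u^0\le C\psi$, we also have
\[
e^{-t}\int_\R u^0(x-vt,v)M(v)\,dv\le\frac C{1-\theta}\,e^{(\theta a-1)t}\psi(x)\le C'\Psi.
\]
Thus $\rho\le C'\Psi+\cL\rho$, whence $\rho\le C'\Psi/(1-q)$. The first item follows.

2. Let $\delta\in(0,\eps r)$, $\eps'>0$, and take $R$ from Lemma \ref{lem:growth}. Applied at $t_0=0$ and $x_0=\min(x,x_L-R-1)$, that lemma shows that $\rho\to1$ uniformly on every half-line $x\le x_1$. For large $x$, choose $w$ with $ax/w+Q(w)\le\Phi(x)+1$. Then $w\ge1$, since $\Phi(x)=o(x)$. Set $\tau=x/w+R+1+|x_L|$. As $\partial_tu+v\partial_xu+u\ge0$, we have
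\[
\rho(s,y)\ge\gamma e^{-s}\oM(w)\quad\text{for}\quad s\in[\tau,\tau+1],\ |y-x|\le R+1.
\]
By \eqref{eq:duhamel}, $u(\tau+1,y,v)\ge C^{-1}e^{-\tau-Q(w)}$ for $|y-x|\le R$ and $|v|\le1$. Lemma \ref{lem:growth} gives $\rho(t,x)\ge1-\eps'$ for $t\ge\tau+\frac{\tau+Q(w)}{r-\delta}+C$. This time is at most $\frac{\Phi(x)}{r-\delta}+C'$, with $C'$ independent of $x$. The second item follows.
\end{proof}

\section{Estimates at the edge of the front}\label{sec:edge}

In this section we assume the hypotheses of Theorem \ref{thm:main} with $x_R=0$, and we prove that $\rho$ is close to $Z$ where $Z$ is small.

\begin{prop}\label{prop:edge}
Let $T_n\to+\infty$ and $X_n>0$ be such that $Z(T_n,X_n)\to\zeta\in[0,\infty)$. Then
\[
\zeta e^{-4\zeta}\le\liminf_{n\to\infty}\rho(T_n,X_n)\le\limsup_{n\to\infty}\rho(T_n,X_n)\le\zeta.
\]
\end{prop}

We drop the index $n$ and write $c=X/T$. Limits are taken as $n\to\infty$, and inequalities are meant for large $n$.

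Here is the idea. We draw a line $x=\kappa t$ with $1\ll\kappa\ll c$, and linearize only to its right. A particle needs a \emph{fast} velocity $w>\kappa$ to cross this line. If all its later velocities are \emph{slow}, that is at most $\kappa$, the linear problem reduces to a scalar Volterra equation in the variable $wt-x$. Its solution produces the exponentials in \eqref{eq:Z}, which resemble the singular modes of linear transport theory \cite{Case}. We shall see that additional fast runs are negligible under \eqref{eq:H}, and that competition to the right of the line matters only near the point $(T,X)$.

\subsection{Choice of the threshold velocity.}

By dominated convergence,
\begin{equation}\label{eq:Lambda}
0<w\Lambda(w)\le2a,\qquad\lim_{w\to+\infty}w\Lambda(w)=a.
\end{equation}
Let $B_0=3a/r$, so that $a(1-1/B_0)=1+2r/3$. By \eqref{eq:Lambda} there is $w_0>0$ such that
\begin{equation}\label{eq:Zlow}
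(\forall t,x>0)\qquad Z(t,x)\ge Ae^{rt/2}\int_{\max(w_0,B_0x/t)}^\infty w^{-j}M(w)\,dw.
\end{equation}

\begin{lem}\label{lem:kappa}
In the setting of Proposition \ref{prop:edge}, $c\to\infty$, and there is $\kappa=\kappa_n$ such that
\begin{equation}\label{eq:kappa}
\kappa\to\infty,\qquad\kappa/c\to0,\qquad T^2\,\oM(\kappa)\to0.
\end{equation}
Moreover $Z(T+s,X+y)\to\zeta e^{rs}$, locally uniformly in $(s,y)\in\R^2$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:kappa}]
Since $Z(T,X)$ is bounded, \eqref{eq:Zlow} gives $c\to\infty$ and $\int_{B_0c}^\infty w^{-j}M\le Ce^{-rT/2}$. If $j=1$, we have $\oM(y)\le Cy^{-\alpha}$. At least half of the mass $\oM(y)$ then lies below $(2C/\oM(y))^{1/\alpha}$, so that $\int_y^\infty w^{-1}M\ge\oM(y)^{1+1/\alpha}/C'$. In both cases we obtain $T\le CQ(B_0c)$. By \eqref{eq:H}, $T^2\oM(\eps c)\to0$ for every $\eps>0$, and a diagonal argument gives \eqref{eq:kappa}.

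Replacing $(T,X)$ with $(T+s,X+y)$ multiplies the integrand of \eqref{eq:Z} by $e^{-s+\Lambda(w)(ws-y)}$. This factor tends to $e^{rs}$ uniformly for $w\ge c/2$. Between the two lower limits of integration we have $|wT-X|\le|ws-y|$, so that this range contributes $O(e^{-T})$.
\end{proof}

\subsection{The inflow of fast particles.}

For $w>\kappa>0$ and $s\ge0$, we set
\[
b(s,w)=u(s,\kappa s,w),\qquad\beta(w)=(w-\kappa)^{-j}.
\]

\begin{lem}\label{lem:inflow}
The amplitude $A$ is finite. There are $r_0\in(0,r)$ and $C$, independent of $\kappa$ and $w$, such that
\begin{equation}\label{eq:in1}
\int_0^\infty e^{-r_0s}b(s,w)\,ds\le C\beta(w).
\end{equation}
Moreover there are numbers $A_N$, increasing to $A$ as $N\to\infty$, such that for each $N>0$,
\begin{equation}\label{eq:in2}
\frac a{\beta(w)}\int_0^Ne^{-rs}b(s,w)\,ds\longrightarrow A_N\quad\text{as }\kappa\to\infty\text{ and }w/\kappa\to\infty.
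\end{equation}
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:inflow}]
{\bf \# Step 1: Front-like data.} Since $b\le1$, \eqref{eq:in1} holds with $r_0=r/2$. By Lemma \ref{lem:comp},
\[
|u(t,y,w)-\Theta_t(\gamma)|\le e^{rt}\,\EE_w|u^0(y-Y_t,V_t)-\gamma|.
\]
For $w\ge0$, $-Y_t/t$ is at most the largest modulus of the redrawn velocities, whose law does not depend on $w$. So the right-hand side tends to $0$ as $y\to-\infty$, uniformly in $w\ge0$. For $0<h<s$, \eqref{eq:u} gives $|b(s,w)-u(s-h,\kappa s-wh,w)|\le ah$, and $\kappa s-wh\to-\infty$. As $h$ is arbitrary, $b(s,w)\to\Theta_s(\gamma)$. This proves \eqref{eq:in2} with $A_N=a\int_0^Ne^{-rs}\Theta_s(\gamma)\,ds$. The substitution $z=e^{-rs}$ shows that $A_N\to\frac ar\int_0^1\frac{\gamma\,dz}{\gamma+(1-\gamma)z}=A$.

\medskip\noindent{\bf \# Step 2: Localized data.} Let $u^0$ vanish for $|x|>R_0$. Lemma \ref{lem:comp} gives $\rho(t,x)\le e^{rt}\PP(|x-Y_t|\le R_0)$. Hence, for any $R>0$,
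\[
\int_\R\rho(t,x)\,dx\le2(R+R_0)+2R_0e^{rt}\,\PP(|Y_t|>R).
\]
With $R=e^{rt/2}$, \eqref{eq:union} and the moment assumption bound this by $C(1+t)^2e^{(1-\alpha/2)rt}$. Thus $\iint e^{-r_0t}\rho\,dx\,dt<\infty$ for $r_0=(1-\alpha/4)r$, and $A$ is finite.

The characteristic of velocity $w$ through $(s,\kappa s)$ passes at time $t\le s$ through the point $y$ given by $s-t=h(t,y):=\frac{\kappa t-y}{w-\kappa}$. We insert \eqref{eq:duhamel} and change the variable $s$ into $y$. For any $\varphi\ge0$ we get
\begin{multline*}
(w-\kappa)\int_0^\infty\varphi(s)b(s,w)\,ds=\int_{-\infty}^0\varphi(h(0,y))\,\chi(0,y)\,u^0(y,w)\,dy\\
+a\int_0^\infty\!\!\int_{-\infty}^{\kappa t}\varphi(t+h(t,y))\,\chi(t,y)\,\rho(t,y)\,dy\,dt,
\end{multline*}
where the damping factor satisfies $e^{-ah}\le\chi\le1$. The choice $\varphi=e^{-r_0s}$ gives \eqref{eq:in1}. In the limit \eqref{eq:in2}, $h\to0$ locally uniformly. The choice $\varphi=e^{-rs}\one_{s\le N}$ and dominated convergence give \eqref{eq:in2} with $A_N=am_0+a^2\int_0^N\!\int e^{-rt}\rho\,dy\,dt$.
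\end{proof}

\subsection{The linearized problem ahead of the line $x=\kappa t$.}

We fix $\kappa$ as in \eqref{eq:kappa}, and set
\[
\mu=\oM(\kappa),\qquad\Omega=\{0<t\le T,\ x>\kappa t\},\qquad\Omega'=\{0<t\le T,\ x\ge ct\}\subset\Omega.
\]
In the rest of this section $\cL_v$ acts on functions defined in $\Omega$ and extended by zero. We split $\cL=\cL^-+\cL^+$ according to whether $v\le\kappa$ or $v>\kappa$. The characteristic of velocity $w>\kappa$ through $(t,x)\in\Omega$ meets the line $x=\kappa t$ at time
\[
s_w(t,x)=\frac{wt-x}{w-\kappa}=t-\frac{x-\kappa t}{w-\kappa}<t,
\]
which increases with $w$. We call \emph{family} a nonnegative Borel function $k_w(s)$ of $w>\kappa$ and $s\le T$ which vanishes for $s<0$. Formulas for families are written for $s\ge0$. To a family we associate the density
\[
\cB k(t,x)=e^{-t}\int_\kappa^\infty k_w(s_w(t,x))M(w)\,dw.
\]
If $v\le\kappa$, or if $s_v<0$, the backward characteristic stays in $\Omega$ and ends at a point where $u^0=0$. Otherwise we stop it at time $s_v$. Formula \eqref{eq:duhamel} then yields
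\begin{equation}\label{eq:ineq}
\rho\le\cB k^0+\cL\rho\quad\text{in }\Omega,\qquad\text{where }k^0_w(s)=e^sb(s,w).
\end{equation}

The next lemma transfers $\cL^\pm$ to families. Define
\begin{gather*}
\ell(w)=a\int_{-\infty}^\kappa\frac{w-\kappa}{w-v}M(v)\,dv,\qquad(\sS k)_w(s)=\ell(w)\int_0^sk_w(s')\,ds',\\
(\sF k)_w(s)=a\int_\kappa^w\!\int_0^T\Big[k_w\Big(s-\frac{w-v}{w-\kappa}\tau\Big)+k_v\Big(s-\frac{w-v}{v-\kappa}\tau\Big)\Big]d\tau\,M(v)\,dv.
\end{gather*}
The function $\ell$ is nondecreasing, and $0\le\ell\le a$.

\begin{lem}\label{lem:transfer}
For every family $k$, we have $\cL^-\cB k=\cB\sS k$ and $\cL^+\cB k\le\cB\sF k$ in $\Omega$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:transfer}]
Let $f_w=e^{-t}k_w(s_w)$, and note that $s_w(t-\tau,x-v\tau)=s_w(t,x)-\frac{w-v}{w-\kappa}\tau$.

If $v\le\kappa$, the backward characteristic stays in $\Omega$, and $\frac{w-v}{w-\kappa}t\ge t>s_w$. Therefore
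\[
\cL_vf_w=ae^{-t}\,\frac{w-\kappa}{w-v}\int_{-\infty}^{s_w}k_w(s')\,ds'.
\]
Integration against $M(v)M(w)$ gives the identity.

If $\kappa<v\le w$, we simply write $\cL_vf_w\le ae^{-t}\int_0^Tk_w(s_w-\frac{w-v}{w-\kappa}\tau)\,d\tau$.

If $v>w$ and $s_v(t,x)<0$, then $s_w\le s_v<0$ all along the characteristic in $\Omega$, and $\cL_vf_w=0$. If $v>w$ and $s_v\ge0$, we parametrize the characteristic by the time $\tau$ elapsed since its entry in $\Omega$, where $s_w$ takes the value $s_v$. In both cases,
\[
\cL_vf_w\le ae^{-t}\int_0^Tk_w\Big(s_v-\frac{v-w}{w-\kappa}\tau\Big)d\tau.
\]
We integrate the last two bounds against $M(v)M(w)$, and exchange the names of $v$ and $w$ in the second one.
\end{proof}

Slow runs can be summed exactly. Indeed $\sG=\sum_{m\ge1}\sS^m$ is given by
\[
(\sG k)_w(s)=\ell(w)\int_0^se^{\ell(w)(s-s')}k_w(s')\,ds'.
\]
To control fast runs, let $\ell_+=\max(\ell,1+r_0)$, and introduce
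\[
E_w(s)=\beta(w)e^{\ell_+(w)s},\qquad\|k\|=\sup_{w>\kappa}\frac1{\beta(w)}\int_0^Te^{-(1+r_0)s}k_w(s)\,ds,\qquad\delta=a(2T+1)\mu.
\]

\begin{lem}\label{lem:ops}
For every family $k$,
\[
\sG k\le a\|k\|E,\qquad\sG E\le aTE,\qquad\sF E\le\delta E,\qquad\|\sF k\|\le\delta\|k\|.
\]
Moreover $k\le e^s$ implies $\sF k\le\delta e^s$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:ops}]
The bounds on $\sG$ follow from $e^{\ell(s-s')}\le e^{\ell_+(s-s')}\le e^{\ell_+s}e^{-(1+r_0)s'}$. For $\kappa<v\le w$ and $h\ge0$, the monotonicity of $\ell_+\ge1$ and the definition of the norm give
\[
E_v(s-h)\le\beta(v)e^{-h}e^{\ell_+(w)s},\qquad\int_0^Te^{-(1+r_0)s}k_v(s-h)\,ds\le\beta(v)e^{-h}\|k\|.
\]
For $v<w$ we have $\beta(v)/\beta(w)\le1+\frac{w-v}{v-\kappa}$, hence
\[
\beta(v)\int_0^Te^{-\frac{w-v}{v-\kappa}\tau}d\tau\le\beta(v)\min\Big(T,\frac{v-\kappa}{w-v}\Big)\le(T+1)\beta(w).
\]
In the estimates of $\sF E$ and $\|\sF k\|$, the two terms of $\sF$ therefore contribute factors $aT\mu$ and $a(T+1)\mu$. The last claim is immediate.
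\end{proof}

\subsection{Upper bound at the edge.}

Let $W=A\,\cB E$. Only velocities $w\ge x/t\ge c$ contribute to $\cB k(t,x)$ when $(t,x)\in\Omega'$. Uniformly for these velocities, \eqref{eq:kappa} gives $\beta(w)\sim w^{-j}$, and $\ell(w)\to a$ because $\ell(w)\ge a\frac{w-\kappa}{w+\kappa}\int_{-\kappa}^\kappa M$. In particular $\ell_+(w)=\ell(w)$. Furthermore,
\[
0\le\Lambda(w)(wt-x)-\ell(w)s_w=a(wt-x)\int_\kappa^{w/2}\frac{M(v)}{w-v}\,dv\le2aT\mu.
\]
It follows that
\begin{equation}\label{eq:WZ}
W(T,X)=(1+o(1))\,Z(T,X)\longrightarrow\zeta.
\end{equation}
The upper bound in Proposition \ref{prop:edge} is thus contained in the following lemma.

\begin{lem}\label{lem:upper}
We have $\rho\le2\mu+(1+o(1))W$, uniformly in $\Omega'$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:upper}]
By \eqref{eq:ineq} and Lemma \ref{lem:transfer}, $\rho\le\cB\sum_{m\ge0}(\sS+\sF)^mk^0$. We expand this sum of nonnegative terms into words in $\sS$ and $\sF$, and cut each word at its rightmost letter $\sS$, if there is one. With $k^1=\sum_{m\ge0}\sF^mk^0$, this gives
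\[
\sum_{m\ge0}(\sS+\sF)^mk^0=k^1+\sum_{m\ge0}\big[(1+\sG)\sF\big]^m\sG k^1.
\]
We have $k^0\le e^s$, and $\|k^0\|\le C$ by \eqref{eq:in1}. Lemma \ref{lem:ops} yields
\[
k^1\le\frac{e^s}{1-\delta},\qquad\sG k^1\le\sG k^0+C\delta E\le C'E,\qquad(1+\sG)\sF E\le(1+aT)\delta E.
\]
Now $(1+aT)\delta=O(T^2\mu)\to0$, and $\cB k^1\le2\mu$ since $s_w<t$. Hence
\[
\rho\le2\mu+\cB\sG k^0+o(1)\,\cB E\quad\text{in }\Omega.
\]
For $w\ge c$ and $s\ge0$, we split the following integral at $s'=N$, and use \eqref{eq:in2} and \eqref{eq:in1}:
\[
\frac{(\sG k^0)_w(s)}{E_w(s)}\le\frac a{\beta(w)}\int_0^\infty e^{-(\ell(w)-1)s'}b(s',w)\,ds'\le A_N+o(1)+Ce^{-(r-r_0)N/2}.
\]
This is uniform in $w$ and $s$, and $N$ is arbitrary. So $\cB\sG k^0\le(1+o(1))W$ in $\Omega'$.
\end{proof}

\subsection{Lower bound at the edge.}

\begin{proof}[\bf Proof of the lower bound in Proposition \ref{prop:edge}]
Fix $N>0$. Let $q=1+\frac1{2r}$ and $\hat k_w(s)=k^0_w(s)\one_{s\le N}\one_{w\ge qc}$.

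\medskip\noindent{\bf \# Step 1: Reduction to one fast run.} The inequality \eqref{eq:ineq} becomes an equality if the factor $\exp(-r\int\rho)$ is restored along each characteristic. In this equality we discard the fast part of $\cL$, replace $k^0$ with $\hat k$, and iterate. We obtain a series which bounds $\rho(T,X)$ from below. Its $m$-th term is the multiple integral $(\cL^-)^m\cB\hat k(T,X)=\cB\sS^m\hat k(T,X)$, with the integrand multiplied by $\exp(-r\int_{s_0}^T\rho(t,x(t))\,dt)$. Here $x(\cdot)$ is a broken line in $\Omega$. It leaves a point $(s_0,\kappa s_0)$, $s_0\le N$, with a velocity $w\ge qc$, continues with $m$ slow segments, and ends at $(T,X)$. If $I$ is the supremum of $\int\rho(t,x(t))\,dt$ over all these lines and all $m\geq1$, then
\begin{equation}\label{eq:low}
\rho(T,X)\ge e^{-rI}\,\cB\sG\hat k(T,X).
\end{equation}

\noindent{\bf \# Step 2: The linear term.} We have $s_w(T,X)=T\frac{w-c}{w-\kappa}$ and $1-\frac1q=\frac1{1+2r}<\frac1a$. For $c\le w\le qc$ this gives $\ell(w)s_w\le T$, so that these velocities contribute at most $\mu$ to $\cB E(T,X)$. For $w\ge qc$ it gives $s_w\ge T/(1+2r)\ge N$, and \eqref{eq:in2} yields $(\sG\hat k)_w(s_w)=(A_N+o(1))E_w(s_w)$, uniformly in $w$. By \eqref{eq:WZ},
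\begin{equation}\label{eq:lin}
\cB\sG\hat k(T,X)\longrightarrow\zeta A_N/A.
\end{equation}

\noindent{\bf \# Step 3: The competition term.} Consider the region
\[
\mathcal C=\{0<t\le T,\ x-\kappa t\ge X-\kappa T\}\subset\Omega'.
\]
It contains all the slow segments of our broken lines. In $\mathcal C$ we have $s_w(t,x)\le s_w(T,X)-(T-t)$. Since $\ell(w)\ge1+r/2$ for $w\ge c$, we deduce
\begin{equation}\label{eq:cone}
W(t,x)\le e^{-r(T-t)/2}\,W(T,X)\quad\text{in }\mathcal C.
\end{equation}
The first segment of a broken line enters $\Omega'$ and then $\mathcal C$, at the respective times
\[
t_1=s_0\frac{w-\kappa}{w-c}\le N_1:=(1+2r)N,\qquad t_2=s_0+T\frac{c-\kappa}{w-\kappa}\le N+\frac Tq.
\]
We estimate $\rho$ on the three resulting time intervals.

On $(s_0,t_1]$, Lemma \ref{lem:comp} and \eqref{eq:union} give $\rho\le e^{rt}\PP(Y_t>\kappa t)\le e^{rN_1}(1+aN_1)\mu$.

On $[t_1,t_2]$, for each $w'\ge c$, the exponent $-t+\ell(w')s_{w'}(t,x(t))$ is affine in $t$. Its exponential is thus at most the sum of its values at $t_1$ and $t_2$. The value at $t_1$ is at most $e^{rN_1}$. The value at $t_2$ is at most $1$ if $s_{w'}<0$ there, and otherwise it is the one which appears in $W(t_2,x(t_2))$. Integrating against $A\beta(w')M(w')$ and using \eqref{eq:cone}, we find
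\[
W(t,x(t))\le A\mu\,(e^{rN_1}+1)+e^{-r(T-t_2)/2}\,W(T,X)=o(1/T).
\]
By Lemma \ref{lem:upper}, the integral of $\rho$ over $[t_1,t_2]$ tends to $0$.

On $[t_2,T]$ the line stays in $\mathcal C$, and $\rho\le2\mu+2W$. By \eqref{eq:cone}, the integral of $\rho$ is at most $2T\mu+\frac4rW(T,X)$.

These bounds are uniform over all broken lines, so that $rI\le4\zeta+o(1)$. We insert this and \eqref{eq:lin} in \eqref{eq:low}, and let $N\to\infty$.
\end{proof}

\section{Convergence to the profile}\label{sec:profile}

\subsection{The general case.}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
A translation of the datum does not change $A$. By the last statement of Lemma \ref{lem:kappa}, Proposition \ref{prop:edge} therefore holds for any $x_R$. It is enough to prove the convergence along sequences $t_n\to\infty$, $x_n>0$ such that $Z(t_n,x_n)\to\zeta\in[0,\infty]$.

\medskip\noindent{\bf \# Step 1: The case $\zeta<\infty$.} Let $u_n(s,y,v)=u(t_n+s,x_n+y,v)$, with density $\rho_n$, and let $\zeta_s=\zeta e^{rs}$. By Lemma \ref{lem:kappa}, Proposition \ref{prop:edge} applies to $(t_n+s_n,x_n+y_n)$ for any convergent sequence $(s_n,y_n)$. Hence
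\begin{equation}\label{eq:rhon}
\zeta_se^{-4\zeta_s}-o(1)\le\rho_n(s,y)\le\zeta_s+o(1),\quad\text{locally uniformly in }(s,y).
\end{equation}
We insert \eqref{eq:rhon} in \eqref{eq:duhamel}, let $n\to\infty$, and then $h\to\infty$. Since
\[
a\int_0^\infty e^{-\tau}\zeta_{s-\tau}\,d\tau=r\int_0^\infty\zeta_{s-\tau}\,d\tau=\zeta_s,
\]
we obtain, at every point $(s,y,v)$,
\[
\zeta_se^{-5\zeta_s}\le\liminf u_n(s,y,v)\le\limsup u_n(s,y,v)\le\zeta_s.
\]
Take $s=-N$, with $N$ so large that $\zeta_{-N}\le1$, and compare $u_n$ with spatially constant solutions from that time on. Lemma \ref{lem:comp} and dominated convergence give
\[
\Theta_N\big(\zeta_{-N}e^{-5\zeta_{-N}}\big)\le\liminf u_n(0,0,v)\le\limsup u_n(0,0,v)\le\Theta_N(\zeta_{-N}).
\]
Both bounds tend to $\zeta/(1+\zeta)$ as $N\to\infty$. So $u(t_n,x_n,v)\to\zeta/(1+\zeta)$ for every $v$, hence also in $L^1(M\,dv)$.

\medskip\noindent{\bf \# Step 2: The case $\zeta=\infty$.} As $\int|g-M|\,dv=1-\rho$, we must show that $\rho(t_n,x_n)\to1$. For $x>0$, the function $Z(\cdot,x)$ is continuous, and it tends to infinity by \eqref{eq:Zlow}. By \eqref{eq:Lambda}, $Z(t,x)\le Ae^{2at}\oM(x/t)$ when $t\le x$. So there is a first time $t_*(x)>0$ at which $Z(\cdot,x)=1$, and $t_*(x)\to\infty$ as $x\to\infty$.

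Take $R$ from Lemma \ref{lem:growth} with $\delta=r/2$. We apply \eqref{eq:rhon} with $\zeta=1$ along the points $(t_*(x),x)$, and then \eqref{eq:duhamel} with $h=1$. This provides $\eta>0$ and $x_1$ such that
\[
u(t_*(x),x+y,v)\ge\eta\quad\text{for}\quad x\ge x_1,\ |y|\le R,\ |v|\le1.
\]
By Lemma \ref{lem:growth}, $\rho(t,\cdot)\to1$ locally uniformly, which settles bounded subsequences of $(x_n)$. The same lemma shows that $\rho(t,x)\to1$ as $t-t_*(x)\to\infty$, uniformly in $x\ge x_1$. Now suppose $x_n\to\infty$. Then $t_n\ge t_*(x_n)$ for large $n$. Moreover $t_n-t_*(x_n)\to\infty$, since otherwise Lemma \ref{lem:kappa} would bound $Z(t_n,x_n)$ along a subsequence. This completes the proof.
\end{proof}

\subsection{Gaussian and algebraic distributions.}

Condition \eqref{eq:H} holds in both cases. The function $Z/(1+Z)$ is nonincreasing in $x$, and the announced profiles decrease continuously from $1$ to $0$. Pointwise convergence of $Z$ in the rescaled variable therefore implies uniform convergence of $Z/(1+Z)$.

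\begin{proof}[\bf Proof of Corollary \ref{cor:gauss}]
Expanding $w/(w-v)$ gives $w\Lambda(w)=a(1+\sigma^2w^{-2}+O(w^{-3}))$. The exponent in \eqref{eq:Z} is thus
\[
rt-\frac{ax}w+J(w),\qquad J(w)=\frac{a\sigma^2}{w^2}\Big(t-\frac xw\Big)\big(1+O(w^{-1})\big).
\]
Let $x=\frac{\nu(t)}a(\frac{2rt}3+\xi)$ with $\xi=O(\log t)$. The function $w\mapsto\frac{ax}w+\frac{w^2}{2\sigma^2}$ reaches its minimum on $\R_+$ at $w_*=(a\sigma^2x)^{1/3}\sim\nu(t)$. The minimal value is
\[
\frac32\Big(\frac{ax}\sigma\Big)^{2/3}=rt+\xi+o(1).
\]
Its second derivative is at least $\sigma^{-2}$ everywhere, and tends to $3\sigma^{-2}$ at bounded distance from $w_*$. The lower limit of integration satisfies $x/t\sim\frac{2r}{3a}w_*$, with $\frac{2r}{3a}<1$. So $J$ is bounded on the range of integration, and at bounded distance from $w_*$,
\[
J(w)\longrightarrow\frac{3a}{2r}\Big(1-\frac{2r}{3a}\Big)=\frac{3+r}{2r}.
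\]
Dominated convergence in the variable $w-w_*$ now gives
\[
Z(t,x)\sim\frac A{\sqrt3}\,\nu(t)^{-j}\exp\Big(\frac{3+r}{2r}-\xi\Big).
\]
By \eqref{eq:xf}, this means that $Z(t,x_f(t)+y\nu(t)/a)\to e^{-y}$ for every $y\in\R$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:power}]
Let $0<\alpha<\min(p,1)$. Since $|\frac w{w-v}\one_{v\le w/2}-1|\le\min(1,2|v|/w)$, we have $w\Lambda(w)=a+O(w^{-\alpha})$. Let $x=y\,x_f(t)$ with $y>0$. Then $t(x/t)^{-\alpha}\to0$, and the exponent in \eqref{eq:Z} equals $rt-ax/w+o(1)$, uniformly for $w\ge x/t$. The substitution $z=ax/w$ gives
\[
Z(t,x)\sim\frac{AM_\infty e^{rt}}{(ax)^{p+j}}\int_0^{at}e^{-z}z^{p+j-1}\,dz\longrightarrow y^{-(p+j)}.\qedhere
\]
\end{proof}

\end{document}
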